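# Unitary p-wave interactions of three and four fermions on an optical-lattice site

Claude

*Autonomous unpublished manuscript*

**Resonant p-wave interactions between ultracold fermions offer a route to unconventional superfluids and multi-orbital quantum matter [1–3], but they come with rapid three-body loss [4–6]. Elastic interactions at unitarity have been observed for isolated pairs in an optical lattice, whose energies follow a universal curve [7]. However, tunnelling also produces more highly occupied sites, which that curve does not describe. In this work, we extend the theory to every filling of the s and p orbitals of a harmonic site. For three atoms we obtain a universal curve in closed form, together with its first correction in the ratio $\varepsilon$ of effective range to oscillator length. In a two-channel model, for narrow and broad resonances, we prove that the resulting energies are accurate to order $\varepsilon^3\ln(1/\varepsilon)$ in trap units, unless a trimer lies at threshold. The three-body loss width obeys the same bound, so unitary interactions can remain elastic with a third atom present. For four atoms we derive the levels perturbatively through order $\varepsilon^{3/2}$. We also find that the gap to triple occupation is only of order $\varepsilon$ at unitarity, and that it closes near the repulsive unitary point. These results supply the on-site energies needed for multi-orbital lattice models.**

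A lattice model of interacting fermions requires the energy of a site at each occupation. For p-wave interactions the two-atom problem has been solved [8–10], and Venu *et al.* confirmed its spectrum with $^{40}$K, including the unitary shifts $\pm\hbar\omega$ [7]. Three-body processes were excluded in that experiment by isolating the pairs. Its authors suggested that energy gaps to triple occupation, or the quantum Zeno effect [11], might protect a lattice with tunnelling.

Three resonant fermions have mostly been studied in free space. Two-channel calculations give trimers, atom–dimer scattering and loss rates [5,6]. Hyperspherical calculations give three- and four-body bound states and the asymptotic channels at unitarity [12–14]. Trapped three-atom spectra [15] and effective multi-body interactions [16,17] are established for s-wave collisions. We know of no corresponding analytic result across a p-wave resonance.

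In this article, we derive the three- and four-atom counterparts of the measured pair spectrum. We use the two-channel model of Jona-Lasinio, Pricoupenko and Castin [6], an atom–dimer oscillator expansion as in Ref. [15], and a known degeneracy between different spatial dimensions [18,19]. The three-atom result has a proven error bound, while the four-atom result is an order-by-order expansion. The work is theoretical throughout.

Consider an isotropic site of frequency $\omega$, with $a_{\rm ho}=\sqrt{\hbar/\mu\omega}$ and $\mu=m/2$. We measure interaction energies $U$ in units of $\hbar\omega$. The effective range $R$ is defined by $1/v(\mathcal E)\simeq 1/v(0)+k^2/R$, where $v$ is the scattering volume and $\mathcal E=\hbar^2k^2/2\mu$ [20]. Our small parameter is $\varepsilon=R/a_{\rm ho}$, about 0.04 in Ref. [7]. The known pair spectrum is

$$
D(U)+f(U)=0,\qquad f(U)=\frac{2\sqrt\pi}{3}\,\frac{\Gamma(-U/2)}{\Gamma(-3/2-U/2)} . \tag{1}
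$$

All microscopic information is in the two-body function $D$ (Methods). With $\mathcal E=(U+\tfrac52)\hbar\omega$,

$$
D(U)=\frac{\sqrt\pi}{12}\frac{a_{\rm ho}^3}{v(\mathcal E)}+O(\varepsilon)=\frac{U-\delta}{g^2}+O(\varepsilon),\qquad g^2=\frac{6\varepsilon}{\sqrt\pi}\,[1+O(\varepsilon^2)]. \tag{2}
$$

The magnetic field sets the dimer detuning $\delta$. Pairs are unitary at the zeros $U_2=\pm1$ of $f$.

The orbitals $s,p_x,p_y,p_z$ hold up to four spin-polarised atoms. Each of their Slater determinants is a centre-of-mass state times an internal state. For $N=2,3,4$, the internal state is a Gaussian multiplied by a component of

$$
\mathbf x_1,\qquad \mathbf x_1\times\mathbf x_2,\qquad \mathbf x_1\cdot(\mathbf x_2\times\mathbf x_3),
$$

respectively, where $\mathbf x_i$ are Jacobi vectors. Isotropic interactions preserve these prefactors. All $\binom4N$ configurations therefore share the same interaction energies $U_N$. The function multiplying the prefactor obeys the Schrödinger equation of $N$ bosons in five dimensions (Methods).

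Our main result concerns three atoms. We include an arbitrary bounded short-range atom–molecule potential, whose imaginary part models recombination into deep dimers. Let $|\delta|\le\delta_{\max}<2$, and suppose that there is no free-space trimer of this symmetry exactly at threshold. Then, as $\varepsilon\to0$, the two levels near $U=0$ and $U=\delta$ satisfy

$$
\boxed{\,D(U)+f(U)+2X(U)+g^2S(U)=O\!\left(\varepsilon^2\ln\tfrac1\varepsilon\right).} \tag{3}
$$

Setting the right-hand side to zero changes them by $O(\varepsilon^3\ln\frac1\varepsilon)$. With $w_n=(5/2)_n/n!$, the new functions are

$$
\begin{aligned}
X(U)&=\sum_{k\ge0}\frac{4^{-k}w_k}{2k-U},\qquad
S(U)=\sum_{n\ge1}\frac{4X_n(U)^2}{2n+\delta-U},\\
X_n(U)&=\sqrt{w_n}\int_0^1\frac{q^{-U-1}\,dq}{(1-q^2/4)^{5/2}}\left(\frac{3q^2}{4-q^2}\right)^{n}.
\end{aligned} \tag{4}
$$

The term $X$ describes exchange of the third atom with a member of the pair, and $S$ describes its virtual radial excitation. Neither contains a cutoff or a three-body parameter. The proof is given in the Supplemental Information.

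At leading order, Eq. (3) is a single-parameter curve,

$$
-\frac{a_{\rm ho}^3}{v(\mathcal E)}=\frac{8\,\Gamma(-U/2)}{\Gamma(-3/2-U/2)}-\frac{24}{\sqrt\pi\,U}\,{}_2F_1\!\left(\tfrac52,-\tfrac U2;1-\tfrac U2;\tfrac14\right)+O(\varepsilon). \tag{5}
$$

The first term is the pair curve tested in Ref. [7]. Triply occupied sites should thus show a data collapse in the same variables, onto a different curve.

At the two fields where pairs are unitary, Eq. (3) gives

$$
\begin{aligned}
U_2=+1:&\qquad U_3=+1+\frac{8}{9\sqrt3}\,g^2-11.877\,g^4+O\!\left(\varepsilon^3\ln\tfrac1\varepsilon\right),\\
U_2=-1:&\qquad U_3=-1-\frac{40}{9\sqrt3}\,g^2+5.651\,g^4+O\!\left(\varepsilon^3\ln\tfrac1\varepsilon\right).
\end{aligned} \tag{6}
$$

The $g^4$ coefficients have closed forms (Methods). They are large, so at experimental parameters it is better to solve Eq. (3) without expanding it. For $\varepsilon=0.04$ this gives $U_3\approx0.97$ and $-1.29$. These two values are indicative, since we have not evaluated the constant in the error bound.

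Four atoms can form zero, one or two dimers. For $|\delta|<1$ the three corresponding levels are separated from the others of the same symmetry. Through order $g^3$ they solve $\det[H_4(U)-U]=0$, with

$$
H_4=\begin{pmatrix}
0&\sqrt6\,g&0\\
\sqrt6\,g&\delta-g^2[\tilde f(U)+4\tilde X(U)]&\sqrt2\,g(1+g^2Y)\\
0&\sqrt2\,g(1+g^2Y)&2\delta-2g^2\tilde f(U-\delta)
\end{pmatrix}. \tag{7}
$$

Here $\tilde f=f+1/U$, $\tilde X=X+1/U$, and $Y$ is the convergent series in Eq. (S9). At the centre of the avoided crossing, $\delta=0$, the levels are, up to $O(g^3)$,

$$
\begin{aligned}
U_2&=\pm g+0.320\,g^2,\qquad U_3=\pm\sqrt3\,g-0.084\,g^2,\\
U_4&=\pm\sqrt8\,g-0.328\,g^2\quad\text{and}\quad 0.960\,g^2 .
\end{aligned} \tag{8}
$$

Next, we turn to the two wavefunction properties measured in Ref. [7]. These are the overlap $\eta$ with the non-interacting state and the short-range probability, which we define as $\chi=\partial U/\partial\delta$. With $F_2=f$ and $F_3=f+2X$,

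$$
\chi_N=\frac1{1+g^2F_N'(U_N)},\qquad \eta_N^2=\binom N2\frac{g^2\chi_N}{U_N^2}\qquad(N=2,3), \tag{9}
$$

up to relative errors $O(\varepsilon^2)$. For pairs this is the usual normalisation by an energy derivative, and it checks our conventions. We take the resonance parameters of Ref. [7], $\omega=2\pi\times129$ kHz and the dimer lifetime $\tau_d=3.4$ ms. Then $\tau_d/\chi_2$ is 41 ms at 199.20 G and 12 ms at 199.80 G. The measured lifetimes are 51(9) ms and 13(2) ms.

A third atom adds recombination to this two-body decay. The two roots of the left-hand side of Eq. (3) are real, while the error bound holds in the presence of absorption. The recombination rate therefore obeys

$$
\Gamma_3=2\omega\,|\mathrm{Im}\,U_3|\le C\,\omega\,\varepsilon^3\ln(1/\varepsilon), \tag{10}
$$

where $C$ depends on the atomic interaction but not on the trap. At unitarity $|U_3|\to1$, so the ratio of elastic shift to loss width grows at least as fast as $\varepsilon^{-3}/\ln(1/\varepsilon)$.

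This protection comes from the prefactor $\mathbf x_1\times\mathbf x_2$, which forces the atom and dimer to meet in a p wave. At first order, the short-range potential shifts this state by an amount proportional to $\varepsilon^3$, compared with $\varepsilon$ for an s-wave atom–dimer state. Three-body input is thus needed at order $\varepsilon^3$, and Eq. (3) reaches the limit of two-body universality up to the logarithm.

In $^{40}$K, dipolar forces split the $M_L=0$ and $|M_L|=1$ resonances. This splitting does not affect the configuration $s\,p_xp_y$ with the field along $z$. Its dimer amplitude is proportional to $\mathbf x_2\times\hat{\mathbf z}$ and has no $M_L=0$ component. Our three-atom results apply to it with the $|M_L|=1$ parameters, making it the natural candidate for spectroscopy. Equation (7) and the degeneracy between configurations require an unsplit resonance.

Finally, these energies test the proposal of protection by energy gaps. Adding an atom to a pair within the same branch costs $U_3-U_2$. At $\delta=0$ this gap is $\pm(\sqrt3-1)g$, of order $\varepsilon^{1/2}$. At fixed $\delta\ne0$ on the dimer-like branch, including unitarity, it is only

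$$
U_3-U_2=-2g^2X(\delta)+O(\varepsilon^2).
$$

The function $X$ increases from $-\infty$ to $+\infty$ on $(0,2)$. The gap therefore closes at its unique zero, $U_2\approx1.156$ as $\varepsilon\to0$, close to the repulsive unitary point. Two pairs can also turn into a triple and a single atom. Near $\delta=0$ we have $U_N(U_N-\delta)\simeq\binom N2g^2$ for $N=2,3$, so this process is resonant at $\delta\simeq\pm g/\sqrt2$. A blockade scheme must avoid these fields.

We have not shown that a tunnelling lattice is stable. Tunnelling also reaches three-atom states of other symmetries, and lattice anharmonicity weakens the selection rule. Our model also omits background scattering and the van der Waals tail. Equations (3), (7) and (10) provide the on-site starting point for including these effects.

## Methods

**Two-channel model.** We set $\hbar=m=\omega=1$ and use orthonormal Jacobi vectors, with $\mathbf x_1=(\mathbf r_1-\mathbf r_2)/\sqrt2$. As in Ref. [6], a pair converts into a bosonic molecule through the form factor $\mathbf x_1e^{-x_1^2/2b^2}$. The molecule has mass 2 and the same trap frequency. Its bare detuning is $\delta_0$ and its coupling is $g_0$.

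For three atoms we add an atom–molecule potential $V=b^{-2}\mathcal V(|\mathbf x_2|/b)$. The profile $\mathcal V$ is bounded and compactly supported, with $\mathrm{Im}\,\mathcal V\le0$. Weakening the trap at fixed atomic interaction means taking $b\to0$ at fixed $\mathcal V$ and $\kappa=g_0^2/b$. Small and large $\kappa$ describe narrow and broad resonances.

**Reduction to five dimensions.** We recall the argument of Refs. [18,19] and check that it applies to this model. Write $\Psi=\Theta u$, where $\Theta$ is one of the prefactors in the main text and $u$ depends on the Gram matrix $G_{ij}=\mathbf x_i\cdot\mathbf x_j$. Since $\nabla_i^2\Theta=0$ and $\mathbf x_j\cdot\nabla_i\Theta=\delta_{ij}\Theta$,

$$
\nabla_i^2(\Theta u)=\Theta\left(\nabla_i^2u+4\,\partial u/\partial G_{ii}\right).
$$

The dimension $d$ enters $\nabla_i^2u$ only through $2d\,\partial u/\partial G_{ii}$, so the extra term changes $d=3$ to $d=5$. The orientation average of $\Theta^2$ is proportional to $\det G$, which converts the measure in the same way. Permutations multiply $\Theta$ by their sign, so $u$ is bosonic.

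For the coupling, let $\mathbf x_\perp$ be the part of $\mathbf x_1$ orthogonal to the other Jacobi vectors. The factor $\Theta$ is linear in $\mathbf x_\perp$, and $u$ depends on it only through $|\mathbf x_\perp|$. Projection onto the p-wave form factor thus inserts $|\mathbf x_\perp|^2$ into the integral over $\mathbf x_1$. This is the five-dimensional s-wave projection onto $e^{-x_1^2/2b^2}$.

**Two-atom function.** Let $|n\rangle$ be the radial states of the five-dimensional oscillator, with excitation energy $2n$. The states $|\lambda)=\sum_n\sqrt{w_n}\lambda^n|n\rangle=e^{-\lambda\mathbf a^{\dagger2}/2}|0\rangle$ are Gaussians. The form factor is $|\zeta)$, with $\zeta=(1-b^2)/(1+b^2)\equiv e^{-t_0}$; this choice fixes the normalisation of $g_0$. Pair levels obey $(U-\delta_0)/g_0^2+f_\zeta(U)=0$, where

$$
f_\zeta(U)=\sum_{k\ge0}\frac{w_k\zeta^{2k}}{2k-U}=\zeta^U\int_{t_0}^\infty\frac{e^{(U+5/2)t}\,dt}{(2\sinh t)^{5/2}} . \tag{11}
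$$

The integral converges for $\mathrm{Re}\,U<0$ and is continued analytically. Its finite part at $t_0=0$ is the beta function $f(U)$. Expanding the omitted interval with $t_0=2b^2+O(b^6)$ gives

$$
f_\zeta=f+c_0+c_1U+O(b),\qquad c_1=\frac1{6b}.
$$

Here $c_0=O(b^{-3})$ is independent of $U$, and the remainder is analytic for $\mathrm{Re}\,U<2$. We define

$$
D=\frac{U-\delta_0}{g_0^2}+f_\zeta-f,\qquad \frac1{g^2}=\frac1{g_0^2}+c_1,\qquad \frac{\delta}{g^2}=\frac{\delta_0}{g_0^2}-c_0 . \tag{12}
$$

Equation (1) is then exact, and Eq. (3) uses this exact $D$.

In free space, Eq. (11) is replaced by $(1+b^2)^5\int_0^\infty e^{\mathcal Et}(2t+4b^2)^{-5/2}dt$. This equals $c_0+c_1U+\frac{\sqrt\pi}{12}(-2\mathcal E)^{3/2}+O(b)$. Matching to the inverse scattering amplitude, which is proportional to $1/v(\mathcal E)+ik^3$, gives Eq. (2). In particular, $\varepsilon$, $g^2$ and $b$ are of the same order.

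**Three-atom equation.** Write $(\mathbf x,\mathbf y)=(\mathbf x_1,\mathbf x_2)$. A cyclic permutation $P$ rotates these vectors into each other by $2\pi/3$. Let $H_0$ be the internal oscillator Hamiltonian, measured from its ground state, and let $\hat n$ count radial quanta in $\mathbf y$. The three-atom amplitude $u$ and atom–molecule amplitude $\phi(\mathbf y)$ obey

$$
(H_0-U)u+\frac{g_0}{\sqrt3}(1+P+P^2)\,|\zeta)\phi=0,\qquad
(\delta_0+2\hat n+V-U)\phi+\sqrt3\,g_0\,(\zeta|u=0 .
$$

The form factor is even, so $P$ and $P^2$ contribute equally. Eliminating $u$ gives the exact equation

$$
\left[M+V/g_0^2-2\hat X\right]\phi=0,\qquad \hat X=(\zeta|P(H_0-U)^{-1}|\zeta), \tag{13}
$$

where $M$ is diagonal with entries $M_n=(\delta_0+2n-U)/g_0^2-f_\zeta(U-2n)$.

The Gaussians $e^{-\mathbf a^\dagger B\mathbf a^\dagger/2}|0\rangle$ with real symmetric matrices $B$ and $B'$ have overlap $\det(1-BB')^{-5/2}$. Hence

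$$
(\zeta|_x(\lambda|_y\,Pq^{H_0}\,|\zeta)_x|0\rangle_y=\left[1-\tfrac14q^2\zeta(\zeta+3\lambda)\right]^{-5/2}.
$$

Using $(H_0-U)^{-1}=\int_0^1q^{H_0-U-1}dq$ and expanding in $\lambda$, we obtain

$$
X_n^\zeta\equiv\langle n|\hat X|0\rangle=\sqrt{w_n}\int_0^1\frac{q^{-U-1}\,dq}{(1-\zeta^2q^2/4)^{5/2}}\left(\frac{3\zeta q^2}{4-\zeta^2q^2}\right)^n . \tag{14}
$$

For $n=0$ this is $\sum_kw_k(\zeta^2/4)^k/(2k-U)=X(U)+O(b^2)$. The $n=0$ element of Eq. (13) gives Eq. (5), and eliminating the states $n\ge1$ gives $S$.

**Values at unitarity.** When $U_2=\sigma=\pm1$, we have $D(\sigma)=0$ and $D'=g^{-2}+O(\varepsilon)$. Expanding Eq. (3) gives

$$
U_3=\sigma-2Xg^2+\left[2X(f'+2X')-S\right]g^4+O\!\left(\varepsilon^3\ln\tfrac1\varepsilon\right),
$$

with all functions evaluated at $U=\delta=\sigma$. Inserting the values in Table I yields Eq. (6).

| | $\sigma=+1$ | $\sigma=-1$ |
|---|---|---|
| $f'$ | $\frac{4\pi}3$ | $\frac\pi3$ |
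| $X$ | $-\frac4{9\sqrt3}$ | $\frac{20}{9\sqrt3}$ |
| $X'$ | $\frac{2\pi}9+\frac5{3\sqrt3}$ | $\frac{2\pi}9+\frac2{3\sqrt3}$ |
| $S$ | $\frac{1729\pi}{486}+\frac{64}{243}\ln2-\frac{2432}{729}$ | $\frac{2560}{729}+\frac{1600}{243}\ln2-\frac{424\pi}{243}$ |

Table I. Universal constants at the two unitary points.

The entries for $X$ and $X'$ follow from Eq. (14) at $\zeta=1$ with $q=2\sin\theta$. For $S$, the substitution $s=3q^2/(4-q^2)$ gives $X_n=\sqrt{w_n}\,h(n)$, where

$$
h(n)=\tfrac12\left(\tfrac34\right)^{\sigma/2}\int_0^1s^{n-1-\sigma/2}\left(1+\tfrac s3\right)^{(3+\sigma)/2}ds=\sum_j\frac{\alpha_j}{n+a_j}.
$$

For $\sigma=+1$, $a_j=(-\frac12,\frac12,\frac32)$ and $\alpha_j=\frac{\sqrt3}4(1,\frac23,\frac19)$. For $\sigma=-1$, $a_j=(\frac12,\frac32)$ and $\alpha_j=\frac1{\sqrt3}(1,\frac13)$.

We sum $S=2\sum_{n\ge1}w_nh(n)^2/n$ by partial fractions, continuing analytically in the parameter $5/2$ of $w_n$. The continuation of $\sum_{n\ge0}w_n/(n+a)$ is $\beta(a)=2f(-2a)$, which vanishes at every $a_j$. That of $\sum_{n\ge1}w_n/n$ is $2\ln2-\frac83$. Therefore

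$$
\tfrac12S=h(0)^2\left(2\ln2-\tfrac83\right)-2h(0)h'(0)+\sum_j\frac{\alpha_j^2}{a_j}\beta'(a_j),
$$

with $\beta'=-\frac{16\pi}3,-\frac{4\pi}3,\frac{2\pi}3$ at $a=-\frac12,\frac12,\frac32$.

Equation (8) uses $\tilde f(0)=\ln2-\frac43$ and $\tilde X(0)=\frac{26}{9\sqrt3}-\frac43+\ln(8-4\sqrt3)$.

**Overlap and short-range probability.** Take $V$ real. Eliminating every state except the molecular state $|0\rangle$ leaves its inverse Green function $g_0^2\Lambda(U)$, with $\Lambda$ given in Eq. (S6). The normalised eigenstate thus has $|\phi_0|^2=1/(g_0^2\Lambda')$, where $\Lambda'=g^{-2}+F_3'+O(\varepsilon)$.

Projecting the equation for $u$ onto the ground state gives $\eta=\sqrt3g_0\phi_0/U$. The Hellmann–Feynman theorem gives $\partial U/\partial\delta=(g_0^2/g^2)\|\phi\|^2$, and the bounds below give $\|\phi\|^2=|\phi_0|^2[1+O(\varepsilon^2)]$. These relations yield Eq. (9). For $N=2$ the same argument applies without exchange.

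## Supplemental Information

**Error bound for three atoms.** Let $\gamma=1-\delta_{\max}/2$. We work in the rectangle

$$
-3\le\mathrm{Re}\,U\le\min(2,2+\delta)-\gamma,\qquad |\mathrm{Im}\,U|\le\gamma/2,
$$

which contains $0$ and $\delta$. Constants $c$ are independent of $b$, $U$ and $\delta$. We repeatedly use $w_n\le c(n+1)^{3/2}$.

*Diagonal terms.* Equation (12) gives $M_1=(2+\delta-U)/g^2+O(1)$, and

$$
M_n=M_1+2(n-1)\left[\frac1{g_0^2}+\sum_k\frac{w_k\zeta^{2k}}{(2k+2-U)(2k+2n-U)}\right]. \tag{S1}
$$

Every term has positive real part. At $n=1$ the sum is $f_\zeta'(U-2)=c_1+O(1)$. For general $n$ it differs from this value by at most $cn\sum_k(k+1)^{-1/2}/(k+n)\le c\sqrt n$. For all $n\ge1$ it follows that

$$
|M_n|\ge\frac{n}{cb},\qquad \left|\frac1{M_n}-\frac{g^2}{2n+\delta-U}\right|\le\frac{cb^2}{\sqrt n}. \tag{S2}
$$

*Coupling to excited states.* The fraction raised to the power $n$ in Eq. (14) is at most $\zeta q^2$. Also, substituting $q\to q/\zeta$ turns Eq. (14) into $\zeta^{U-n}$ times the integral in Eq. (4), with upper limit $\zeta$. For $n\ge1$ these facts give

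$$
|X_n^\zeta|\le cn^{-1/4}\zeta^n,\qquad |X_n^\zeta-X_n|\le cn^{-1/4}\min(1,nb^2). \tag{S3}
$$

*The exchange operator.* Define $J=2\hat X+2|0\rangle\langle0|/U-V/g_0^2$, which has no pole at $U=0$. Split the resolvent as

$$
(H_0-U)^{-1}=\int_0^1e^{-t(H_0-U)}dt+e^{-(H_0-U)}(H_0-U)^{-1}.
$$

With its pole removed, the second part contributes a uniformly bounded operator to $J$, because $\sum_kw_ke^{-2k}<\infty$.

The oscillator heat kernel is bounded by the free one. The first part therefore has a kernel bounded by $c|\mathbf Z|^{-8}$, where $\mathbf Z=(\mathbf x,\mathbf y)-P(\mathbf x',\mathbf y')\in\mathbb R^{10}$. Since $\sin(2\pi/3)\ne0$, this vector depends invertibly on $(\mathbf x,\mathbf x')$ and, separately, on $(\mathbf y,\mathbf y')$. The form factors are Gaussians of width $b$ with bounded integrals. Integrating over them bounds the kernel by

$$
c\,(b^2+y^2+y'^2)^{-4}. \tag{S4}
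$$

Its integral over $\mathbf y'$ is $c(b^2+y^2)^{-3/2}$. Set $W=1+(b^2+y^2)^{-3/2}$, and note that $|V|/g_0^2\le cW$. The Cauchy–Schwarz inequality then gives

$$
J=W^{1/2}KW^{1/2},\qquad\|K\|\le c .
$$

Rellich's inequality in five dimensions gives $y^{-4}\le c\,p^4\le c(\hat n+1)^2$ on radial functions. Taking the operator-monotone power $3/4$ yields the first of the two bounds

$$
W\le c(\hat n+1)^{3/2},\qquad W\le cb^{-3}. \tag{S5}
$$

*Elimination of excited states.* Let $G=\sum_{n\ge1}|n\rangle\langle n|/M_n$ and $A=W^{1/2}GW^{1/2}$. We show below that $A$ and $(1-AK)^{-1}$ are uniformly bounded. The inverse of $M-J$ on the states $n\ge1$ is then

$$
\mathcal G=G+GW^{1/2}K(1-AK)^{-1}W^{1/2}G .
$$

Equation (13) reduces exactly to

$$
\Lambda(U)\equiv D+f+2X_0^\zeta-\frac{\langle0|V|0\rangle}{g_0^2}+(\xi+W^{1/2}\xi')^{T}\mathcal G\,(\xi+W^{1/2}\xi')=0, \tag{S6}
$$

where $\xi=2\sum_{n\ge1}X_n^\zeta|n\rangle$ and $\xi'=-W^{-1/2}V|0\rangle/g_0^2$. The support of $V$ has volume $O(b^5)$. Thus $\langle0|V|0\rangle/g_0^2=O(b^2)$ and $\|\xi'\|=O(b)$. Equations (S2), (S3) and (S5) give

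$$
\|W^{1/2}G\xi\|^2\le cb^2\sum_{n\ge1}\frac{\zeta^{2n}}n=O\!\left(b^2\ln\tfrac1b\right).
$$

The last term of Eq. (S6) is therefore $\xi^TG\xi+O(b^2\ln\frac1b)$. Using Eqs. (S2) and (S3) again,

$$
|\xi^TG\xi-g^2S|\le cb^2\sum_{n\ge1}\frac{\zeta^{2n}}n+cb\sum_{n\ge1}\frac{\min(1,nb^2)}{n^{3/2}}=O\!\left(b^2\ln\tfrac1b\right).
$$

This proves Eq. (3), with a remainder analytic in $U$.

*Location of the roots.* Multiplied by $g^2U$, the left-hand side of Eq. (3) is $U(U-\delta)-3g^2+O(g^2)U$. It has exactly two roots in the rectangle by Rouché's theorem. They are real, since this expression is negative at zero and positive at both ends of the real interval. They also satisfy $|U|\ge g^2/c$.

At each root, the left-hand side of Eq. (3) has derivative $g^{-2}+3/U^2+O(1)$. Applying Rouché's theorem on circles of radius $cb^3\ln\frac1b$ places one exact level within that distance of each root. This proves the stated energy error and Eq. (10).

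**Uniform invertibility.** Rescale $\mathbf y=b\boldsymbol\rho$ and set $e=2b^2n$. By Eqs. (S2) and (S5), states with $e<e_0$ contribute at most $c\sqrt{e_0}$ to $\|A\|$, and those with $e>e_1$ contribute at most $c/e_1$. Hence $A$ is uniformly bounded. Between these limits, Eq. (S1) is a Riemann sum, and $b^3M_n$ converges uniformly to

$$
m(e)=e\left[\frac1\kappa+\frac1{\Gamma(5/2)}\int_0^\infty\frac{k^{3/2}\exp(-4k)\,dk}{2k(2k+e)}\right]. \tag{S7}
$$

Now $2b^2\hat n=-\frac12\nabla_\rho^2+\frac12b^4\rho^2-\frac52b^2$. Multiply its heat kernel by the indicator of a fixed ball. By Mehler's formula and dominated convergence, the product converges to its free counterpart in Hilbert–Schmidt norm. The Stone–Weierstrass theorem extends norm convergence to continuous, compactly supported functions of $2b^2\hat n$. Finally, $b^3W$ converges uniformly to the decaying function $W_*=(1+\rho^2)^{-3/2}$. Thus $A$ converges in norm to the compact operator

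$$
A_*=W_*^{1/2}\,m(-\nabla_\rho^2/2)^{-1}\,W_*^{1/2}.
$$

Dominated convergence with Eq. (S4) shows that $K$ and $K^\dagger$ converge on bounded, compactly supported functions. The second part of the resolvent contributes only $O(b^{3/2})$ on such functions. Since $\|K\|\le c$, both operators converge strongly, to $K_*$ and $K_*^\dagger$. Compactness of $A_*$ then implies $AK\to A_*K_*$ in norm, uniformly in $U$ and $\delta$.

The operator $1-A_*K_*$ is the Birman–Schwinger form of the free-space atom–dimer equation at resonance and zero energy. Our hypothesis that no trimer lies at threshold means precisely that it has no null vector. By the Fredholm alternative it is then invertible, so $(1-AK)^{-1}$ is uniformly bounded for small $b$.

For $V=0$ the hypothesis excludes only a discrete set of couplings. In that case $K_*$ is independent of $\kappa$, while $A_*$ is analytic in $\kappa$ and has norm $O(\kappa)$ by Hardy's inequality. The claim follows from the analytic Fredholm theorem.

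**Four-atom matrix.** We take $V=0$ and use Brillouin–Wigner perturbation theory at fixed $b$. The limit $b\to0$ is taken in each renormalised coefficient. We do not prove that the remainder is uniform in $b$.

Let $d^\dagger$ create a molecule in its lowest orbital. In the bosonic description its coupling is $\frac{g_0}{\sqrt2}\sum C_{\alpha\beta}\,d^\dagger a_\alpha a_\beta+\mathrm{h.c.}$ The sum of $C_{\alpha\beta}^2$ over orbital pairs of total energy $2k$ is $w_k\zeta^{2k}$. For radial orbitals, the Gaussian overlap formula gives the generating function $[1-\zeta(\lambda+\lambda')/2]^{-5/2}$, so

$$
C_{mn}=\binom{m+n}m\left(\frac\zeta2\right)^{m+n}\frac{w_{m+n}}{\sqrt{w_mw_n}} . \tag{S8}
$$

The resonant states have $j=0,1,2$ molecules and $n_a=4-2j$ atoms, all in their lowest orbitals. Their first-order couplings are $\sqrt6g_0$ and $\sqrt2g_0$. Association of two ground-state atoms stays within this space. Every excursion from it must therefore begin with a dissociation and end with an association.

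At second order, a molecule dissociates and a molecule re-forms. When one fragment enters the lowest orbital, the process gains the Bose factor $n_a+1$. The diagonal shift is

$$
-g_0^2\,j\left[\tilde f_\zeta(U')+2n_a\tilde X_0^\zeta(U')\right],\qquad U'=U-(j-1)\delta,
$$

where tildes remove the $k=0$ terms.

Third order connects $j=1$ to $j=2$. The molecule first dissociates into $(\alpha,\beta)\ne(0,0)$, leaving four atoms in $(\alpha,\beta,0,0)$. They then associate in pairs, which gives 24 contractions in three classes:

- In four, $(\alpha,\beta)$ associate first. The intermediate state is resonant and is excluded.
- In four, $(0,0)$ associate first. The denominators are $(2k-U)(2k+\delta-U)$, where $2k$ is the energy of $(\alpha,\beta)$.
- In sixteen, each fragment joins a ground-state atom. The weight is $C_{mn}C_{m0}C_{n0}$ and the denominators are $(2m+2n-U)(2m+\delta-U)$, with $m\ge1$.

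The common prefactor is $g_0^3/2\sqrt2$. The coupling between $j=1$ and $j=2$ becomes $\sqrt2g_0[1+g_0^2(c_1+Y+O(b))]$, where

$$
Y=\frac{\tilde f(U)-\tilde f(U-\delta)}\delta+4\sum_{k\ge1}\frac{4^{-k}w_k}{2k-U}\sum_{m=1}^k\binom km\frac1{2m+\delta-U}. \tag{S9}
$$

It remains to remove $c_0$ and $c_1$. Let $\nu=g_0^2c_1$. By Eq. (12), the bare and divergent diagonal terms of $H-U$ combine into $(1+j\nu)(j\delta-U)$. We rescale state $j$ by $(1+\nu)^{-j/2}$, which leaves the zeros of the determinant unchanged. Since $g^2=g_0^2/(1+\nu)$, all divergent terms cancel through third order, leaving Eq. (7).
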